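\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sys}{\mathcal S}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\cI}{\mathsf I}
\newcommand{\cK}{\mathsf K}
\newcommand{\cS}{\mathsf S}
\newcommand{\Linf}{\mathrm L_\infty}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\tp}[1]{\langle #1\rangle}
\newcommand{\cost}{\operatorname{cost}}

\title{Shortest Condensed-Detachment Proofs\\ and Levin Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This article determines, up to a constant factor, the number of steps in a shortest condensed-detachment proof. The result holds for every theorem of every finite axiom system that proves the three implicational formulas $\cB$, $\cC$, and $\cI$. The number is a form of Levin complexity: it is the minimum of $k/\log k+\log t$ over all programs of $k$ bits that print, in time $t$, a modus ponens proof of the theorem in tree form. We draw three consequences. First, in classical, infinite-valued, and intuitionistic logic, eliminating double negation lengthens a proof by at most a constant factor. Second, every intuitionistic or infinite-valued theorem with $n$ symbols has a proof with $O(n)$ steps, although intuitionistic modus ponens proofs can require exponentially many. Third, no polynomial-time algorithm decides whether a formula has a proof of at most $k$ steps from {\L}ukasiewicz's three axioms, and the same holds for the other two logics. This last result uses no unproved hypothesis of complexity theory.

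\section{Origin of the Study}

This article answers two questions suggested by the work of Beeson, Veroff, and Wos \cite{bvw}. Both concern the {\em length} of a condensed-detachment proof, that is, its number of deduced steps.

Those authors showed, for classical, infinite-valued, and intuitionistic logic, that a theorem without double negation has a proof without double negation. Their method unfolds the given proof into a tree and may therefore lengthen it exponentially. In their main example, a proof of 45 steps grew to 796 lines, after which the program OTTER found a double-negation-free proof of only 37 steps. The first question is whether a short double-negation-free proof must always exist.

The second question is the one behind their interest in simple proofs. Hilbert's twenty-fourth problem asks for criteria of simplicity and for ways to show that a proof is the simplest possible \cite{thiele}. If simplicity is measured by length, what determines the length of a shortest proof, and can that length be computed efficiently?

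A familiar example shows why the questions are delicate. Given the formula $(y\to z)\to(x\to y)\to x\to z$, two condensed detachments compose a lemma with itself. From $x\to\neg\neg x$ we thus obtain, in $2k$ steps, the corresponding formula with $2^{k+1}$ negation signs. One might expect such savings only for very repetitive theorems. We shall see that the same doubling can be applied to one step of an arbitrary computation, including a computation that searches for a proof.

Let $\ell(A)$ be the length of a shortest proof of $A$. Our main theorem says that, under a weak condition on the axioms,
\[
\ell(A)+1\;=\;\Theta\Bigl(\min\Bigl\{\frac{|p|}{\log(|p|+2)}+\log(t+2)\Bigr\}\Bigr).
\]
The minimum ranges over all programs $p$ that print, in time $t$, a proof of $A$ in tree form. Thus the reuse of lemmas compresses proofs as well as any algorithm can, when the algorithm is charged the logarithm of its running time. The consequences are as follows.

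\begin{enumerate}
\item Every polynomial-time transformation of tree proofs costs only a constant factor in length. This applies to double-negation elimination, for which we also obtain a finite necessary and sufficient condition (Section 6).
\item Theorems of intuitionistic logic and of infinite-valued logic have proofs of linear length (Sections 7 and 8).
\item In each of the three logics of \cite{bvw}, the length of a shortest proof cannot be computed, or even roughly approximated, in polynomial time (Section 9).
\end{enumerate}

All these results count steps. The formulas in our short proofs can be enormous, and we claim no polynomial bound on the number of symbols.

\section{The Interplay of Axioms and Proof Length}

The search for short condensed-detachment proofs goes back to Meredith and Prior \cite{mp}. Wernhard and Bibel \cite{wb} study the relation between a proof and its unfolding as a tree. Wernhard \cite{wernhard} uses combinators to rewrite such trees so that more subproofs can be shared. Our main theorem determines how much can be gained by rewriting of that kind.

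Up to a constant factor, length is the number of lines in a Frege proof with the substitution rule; see Buss \cite{buss} for a survey. Substitution is known to save exponentially many lines on particular formulas \cite{krajicek}. Urquhart \cite{urquhart} showed by counting that some tautologies of $n$ bits need $\Omega(n/\log n)$ lines. In intuitionistic logic without substitution, Hrube\v{s} \cite{hrubes} proved an exponential lower bound on the number of lines. Je\v{r}\'abek showed that formulas of this kind have short proofs with substitution \cite{jerabek09} and that they can be taken purely implicational \cite{jerabek17}. We know of no published subexponential bound on length that covers all intuitionistic theorems, or all infinite-valued theorems. For ordinary Frege systems, approximating the minimum proof length is NP-hard \cite{abmp}, which excludes a polynomial-time algorithm only if $\mathrm P\ne\mathrm{NP}$.

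Our tools come from type theory. Condensed detachment computes principal types \cite{hm}, and linear $\lambda$-terms keep their types under conversion \cite{hindley}. Simulating a Turing machine by repeatedly squaring a polymorphic step function is the idea behind the proofs that ML typability is complete for exponential time \cite{mairson90,ktu}. Mairson \cite{mairson04} showed that linear terms suffice for such simulations. We make the simulated machine assemble a proof out of the axioms of a given system. The resulting measure of complexity is a variant of Levin's $Kt$ \cite{levin}.

\section{Formalism}

Formulas are built from variables by implication and possibly other connectives. We write $X\to Y$ and $\neg X$ for the $i(X,Y)$ and $n(X)$ of \cite{bvw}, and we associate $\to$ to the right. The number of occurrences of variables and connectives in $A$ is $|A|$. After its variables are renamed, a formula with $n$ symbols can be coded in $O(n\log(n+2))$ bits. Logarithms are to base 2.

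A {\em system} is a finite list of axioms $\alpha_1,\dots,\alpha_r$. Condensed detachment takes $X\to Y$ and $Z$, with variables renamed apart, and yields $Y\sigma$, where $\sigma$ is a most general unifier of $X$ and $Z$. A {\em proof} is a sequence of steps, each deduced in this way from axioms or earlier steps. It {\em proves} $A$ if $A$ is a substitution instance of its last step. An instance of an axiom has a proof of length 0. A {\em theorem} is a formula that has a proof. We let $\ell(A)$ be the least length of a proof of $A$, with $\ell(A)=\infty$ for nontheorems. We exclude the trivial systems in which a variable is a theorem.

If $X\to Y$ and $X$ are instances of theorems $P$ and $Q$, then condensed detachment applies to $P$ and $Q$, and $Y$ is an instance of the result. We call this the {\em lifting property}. It has three immediate consequences.
\begin{itemize}
\item $\ell(Y)\le\ell(X\to Y)+\ell(X)+1$.
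\item The least number of inferences needed to derive $A$ by modus ponens and simultaneous substitution lies between $\ell(A)$ and $3\ell(A)+1$.
\item Finitely many theorems may be treated as extra axioms, at an additive constant cost in length. One writes their proofs first and then repeats the given proof, whose steps can only become more general.
\end{itemize}

The three systems of \cite{bvw} are the following.
\[
\begin{array}{lll}
\mathrm L: & (x\to y)\to(y\to z)\to x\to z, & (\neg x\to x)\to x,\\
 & x\to\neg x\to y; & \\[3pt]
\Linf: & x\to y\to x, & (x\to y)\to(y\to z)\to x\to z,\\
 & ((x\to y)\to y)\to(y\to x)\to x, & (\neg x\to\neg y)\to y\to x;\\[3pt]
\mathrm H: & x\to y\to x, & (x\to y\to z)\to(x\to y)\to x\to z,\\
 & (x\to\neg x)\to\neg x, & x\to\neg x\to y.
\end{array}
\]
They axiomatize classical logic, {\L}ukasiewicz's infinite-valued logic, and the implication-negation fragment of intuitionistic logic, respectively.

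A {\em D-term} is a term built by application from constants $a_1,\dots,a_r$. A {\em labeling} assigns a formula to each node of the term, subject to two conditions. A leaf $a_j$ receives an instance of $\alpha_j$. If a node $MN$ receives $Y$ and $N$ receives $X$, then $M$ receives $X\to Y$. The term {\em proves} $A$ if it has a labeling with $A$ at the root. A labeled D-term is just a modus ponens proof in tree form from instances of the axioms.

A {\em machine} is a deterministic Turing machine with a write-only output and one work tape, which initially holds a binary input. Machines print D-terms in postfix notation, using the letters $a_j$ and a letter $D$ for application. The cost of a run of $t$ steps on input $w$ is
\[
\cost(w,t)=\frac{|w|}{\log(|w|+2)}+\log(t+2).
\]
A polynomial slowdown changes the cost by at most a constant factor, so the choice of machine model is immaterial. Fix a universal machine $U$ that simulates every machine with polynomial slowdown, given a suitable prefix to the input. Let $\kappa(A)$ be the least cost of a halting run of $U$ whose output is a D-term proving $A$.

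Constants, including those in $O$-notation, may depend on the system and on the machine under discussion.

\section{Condensed Detachment and Linear Terms}

The facts in this section are standard. We include proofs because we need to keep track of sizes and labels.

\begin{lemma}\label{lem:share}
(i) Suppose a D-term has $m$ distinct compound subterms and has a labeling with root $A$. Then $A$ has a proof of length $m$, each step of which has one of the labels as an instance.

(ii) A proof of $A$ of length $m$ unfolds to a D-term that proves $A$ and has fewer than $2^{m+1}$ nodes.
\end{lemma}

\begin{proof}
For (i), assign $\alpha_j$ to $a_j$. Assign to $MN$ the result of condensed detachment on the formulas assigned to $M$ and $N$. By induction and the lifting property, this formula exists, and the label of every occurrence of $MN$ is an instance of it. List the formulas of the compound subterms in order of subterm size.

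For (ii), every instance of a step follows by modus ponens from instances of its premisses. By induction, every instance of the $j$th step is therefore the root label of some labeling of its unfolding. That unfolding has at most $2^{j+1}-1$ nodes.
\end{proof}

The conditions on a labeling form a unification problem. So a D-term that has a labeling has a most general one, which can be computed in polynomial time if formulas are stored as directed acyclic graphs.

We now allow variables and $\lambda$-abstraction in terms. In a labeling, all occurrences bound by a given $\lambda x$ receive the same formula $X$. The node $\lambda x.M$ then receives $X\to Y$, where $Y$ is the label of $M$. If $x$ does not occur, $X$ is arbitrary. A closed term is {\em linear} if every $\lambda$ binds exactly one occurrence, and {\em pure} if it contains no constants. We write $\red$ for $\beta$-reduction in any number of steps. The following terms prove exactly the instances of the formulas beside them.
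\[
\begin{array}{ll}
\cI=\lambda u.u & x\to x\\
\cB=\lambda fgu.f(gu) & (y\to z)\to(x\to y)\to x\to z\\
\cC=\lambda fvu.fuv & (x\to y\to z)\to y\to x\to z\\
\cK=\lambda uv.u & x\to y\to x\\
\cS=\lambda fgu.fu(gu)\quad & (x\to y\to z)\to(x\to y)\to x\to z
\end{array}
\]
Each of these letters will also denote the formula, and a constant naming that formula as an axiom. The formulas $\cB$, $\cC$, $\cI$, and $\cK$ are theorems of L, $\Linf$, and H.

\begin{lemma}\label{lem:abs}
A closed term $M$ with $s$ nodes can be converted in polynomial time to a D-term $M^\circ$ with $O(s^3)$ nodes, built from the constants of $M$ and the five combinators. The term $M^\circ$ proves every formula that $M$ proves, and $M^\circ\red M$ when the combinators are read as $\lambda$-terms. The combinator $\cK$ is needed only if some $\lambda$ binds no occurrence, and $\cS$ only if some $\lambda$ binds several.
\end{lemma}

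\begin{proof}
Working from the inside out, replace each $\lambda x.P$ by $[x]P$. Here $[x]x=\cI$, and $[x]P=\cK P$ if $x$ does not occur in $P$. Otherwise $[x](PQ)$ is
\[
\cB P([x]Q),\qquad \cC([x]P)Q,\qquad\text{or}\qquad \cS([x]P)([x]Q),
\]
according as $x$ occurs only in $Q$, only in $P$, or in both. The claims about labelings and reduction follow by induction.

For the size, consider the path from the root to a variable occurrence that has not yet been abstracted. An abstraction leaves the number of left branches on this path unchanged, so that number stays at most $s$. It adds at most one right branch for each left branch, and one more for $\cK$. The path therefore always has length $O(s^2)$. Abstracting an occurrence adds $O(1)$ nodes for each node on its path, and each occurrence is abstracted once.
\end{proof}

\begin{lemma}\label{lem:exp}
Suppose $M$ is closed and linear and $M\red M'$. For each labeling of $M'$ there is a labeling of $M$ with the same root label, all of whose labels are built by $\to$ from labels of $M'$.
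\end{lemma}

\begin{proof}
Reduction preserves linearity, so it suffices to treat one contraction of $(\lambda x.P)Q$ to $P[Q/x]$. Exactly one copy of $Q$ is substituted. Let its label be $X$, and let the label of $P[Q/x]$ be $Y$. Label $Q$ as that copy is labeled, give $x$ the label $X$, and keep the labels of the other nodes of $P$. Give $\lambda x.P$ the label $X\to Y$ and the redex the label $Y$. All remaining nodes keep their labels.
\end{proof}

A linear term cannot discard an argument. The next lemma provides a substitute; compare \cite{mt}.

\begin{lemma}\label{lem:erase}
Let $W$ be closed, pure, and linear, with at most $s$ abstractions. Then $W\cI\cdots\cI\red\cI$ whenever there are at least $s^2$ arguments.
\end{lemma}

\begin{proof}
We use induction on $s$. Each contraction removes one abstraction, so $W$ has a normal form $\lambda x_1\dots x_a.x_jM_1\cdots M_b$ with $1\le a\le s$. If $b=0$, linearity makes this term $\cI$, and $\cI\,\cI\red\cI$. If $b>0$, apply the term to $a$ copies of $\cI$ and then contract the copy that replaces $x_j$. The result is closed, pure, and linear, with at most $(s-a)+(a-1)=s-1$ abstractions. Finally, $a+(s-1)^2\le s^2$.
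\end{proof}

\section{The Main Theorem}

\begin{theorem}[Compression theorem]\label{thm:compress}
Let $\sys$ be a system whose axioms include $\cB$, $\cC$, and $\cI$, and let $M$ be a machine. Suppose that $M$, on input $w$, halts after $t$ steps having printed a D-term $d$. Fix a labeling of $d$ with root $A$. Then $A$ has a proof of length $O(\cost(w,t))$. Each step of this proof has an instance that is built by $\to$ from labels of $d$.
\end{theorem}

\noindent{\em Remark}. The term $d$ need have no repeated subterms worth sharing. We replace it by a larger term that has very few distinct subterms and reduces to $d$.

\begin{proof}
The constants occurring in $d$ are treated as inert constants throughout, even if they name $\cB$, $\cC$, or $\cI$.

{\em Data.} Write $\tp{M_1,\dots,M_k}$ for $\lambda z.zM_1\cdots M_k$. A {\em pattern} is a nested tuple of distinct variables. Extend abstraction to patterns recursively by
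\[
\lambda\tp{P_1,\dots,P_k}.N\;=\;\lambda p.\,p\,(\lambda P_1.\cdots\lambda P_k.N).
\]
Then $(\lambda P.N)(P\sigma)\red N\sigma$ for every substitution $\sigma$ of closed terms for the variables of $P$. The construction preserves linearity if each variable of $P$ occurs exactly once in $N$.

The empty stack is $\cI$, and the stack with top $X$ and remainder $R$ is $\tp{X,R}$. We represent the $j$th member of a $k$-element set by
\[
\underline j=\lambda\tp{f_1,\dots,f_k}.\tp{f_j,\tp{f_1,\dots,f_{j-1},f_{j+1},\dots,f_k}}.
\]
For closed pure linear terms $F_1,\dots,F_k$, put
\[
\mathrm{Case}(F_1,\dots,F_k)=\lambda\tp{\tp{s,x},g}.\;s\,\tp{F_1,\dots,F_k}\,\bigl(\lambda fh.\,f\tp{x,\tp{h,g}}\bigr).
\]
This term is closed, pure, and linear, and
\begin{equation}\label{eq:case}
\mathrm{Case}(F_1,\dots,F_k)\,\tp{\tp{\underline j,X},G}\;\red\;F_j\tp{X,\tp{J,G}},
\end{equation}
where $J$ is the tuple of the unused terms $F_i$. The second component thus collects what would otherwise be discarded.

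{\em One step of the machine.} We represent a configuration in the given run by
\[
\tp{\tp{\underline q,\tp{\underline b,\tp{L,R,O,Z_1,\dots,Z_r}}},G}.
\]
The components have the following meanings.
\begin{itemize}
\item $q$ is the state and $b$ is the scanned symbol.
\item $L$ and $R$ are the stacks of tape symbols to the left and right of the head.
\item $O$ is the stack of D-terms obtained by evaluating the postfix output printed so far.
\item $Z_j$ is a stack with one copy of $a_j$ for each time that $a_j$ is still to be printed.
\item $G$ is a closed pure linear term.
\end{itemize}
Initially the head scans a blank just left of the input, $L$ holds $t$ blanks, $R$ holds $w$ followed by $t$ blanks, and $O=G=\cI$. Call this term $Q_0$.

For each pair $q,b$ we define a term $F_{q,b}$. If the instruction is to write $b'$, move right, enter state $q'$, and print nothing, then $F_{q,b}$ is
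\[
\lambda\tp{\tp{u,\tp{e,v},o,z_1,\dots,z_r},g}.\;
\tp{\tp{\underline{q'},\tp{e,\tp{\tp{\underline{b'},u},v,o,z_1,\dots,z_r}}},g}.
\]
A move to the left is symmetric. If the instruction prints $a_j$, replace $z_j$ in the pattern by $\tp{y,z_j}$, and replace $o$ in the body by $\tp{y,o}$. If it prints $D$, replace $o$ in the pattern by $\tp{y',\tp{y,o}}$, and replace $o$ in the body by $\tp{yy',o}$. If there is no instruction, let $F_{q,b}=\cI$. All these terms are closed, pure, and linear.

Let $F_q$ be the Case term formed from the $F_{q,b}$, and let Step be the Case term formed from the $F_q$. By two applications of (\ref{eq:case}), Step takes a representation of each configuration in the run to a representation of the next. The patterns always match. Indeed, the tape stacks are long enough, each $Z_j$ holds the copies required, and $O$ has at least two entries whenever $D$ is printed.

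{\em The whole run.} After $t$ steps every $Z_j$ is empty and $O=\tp{d,\cI}$. Hence all the constants are in $d$. Put $E=\lambda x.x\cI$ and
\[
\mathrm{Fin}=\lambda f.\lambda\tp{\tp{q,\tp{b,\tp{u,v,\tp{y,o},z_1,\dots,z_r}}},g}.\;
f\,\tp{q,b,u,v,o,z_1,\dots,z_r,g}\,y .
\]
On the final configuration, the tuple passed to $f$ is a closed pure linear term $W$. It has $O(t+|w|)$ abstractions, because $G$ grows by a bounded amount at each step. Let $N$ be the square of that number of abstractions.

Define powers of a term $F$ by $F^0=\cI$, $F^1=F$, and
\[
F^{2k}=\cB F^kF^k,\qquad F^{2k+1}=\cB FF^{2k}\qquad(k\ge1).
\]
Then $F^kX$ reduces to the result of applying $F$ to $X$ exactly $k$ times. By Lemma \ref{lem:erase},
\begin{equation}\label{eq:run}
\mathrm{Fin}\;E^N\,(\mathrm{Step}^t\,Q_0)\;\red\;E^N\,W\,d\;\red\;\cI\,d\;\red\;d.
\end{equation}

{\em Sharing.} The term $F^k$ has $O(\log(k+2))$ distinct subterms besides those of $F$. Let $\mathrm{Push}=\lambda xy.\tp{x,y}$. Then $(\mathrm{Push}\,X)^k\,\cI$ reduces to a stack of $k$ copies of $X$. This supplies the stacks of blanks and the stacks $Z_j$, each of height at most $t$.

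To supply the input, let $h=\lceil\frac12\log(|w|+2)\rceil$. For all binary words $v$ of length at most $h$, define $P_v$ as follows. For the empty word it is $\cI$, and $P_{bv}=\cB(\mathrm{Push}\,\underline b)P_v$. Together these terms have $O(\sqrt{|w|+2})$ distinct subterms. Cut $w$ into blocks $v_1,\dots,v_k$ of length at most $h$, with $k=\lceil|w|/h\rceil$. Then $P_{v_1}(P_{v_2}(\cdots(P_{v_k}X)))$ reduces to the stack $X$ with $w$ placed on top. One more fixed linear term assembles $Q_0$ from these stacks.

Only finitely many pure linear terms have been used as building blocks, and they depend only on $M$ and $\sys$. By Lemma \ref{lem:abs}, replace each by a combination of $\cB$, $\cC$, and $\cI$ that reduces to it. The left side of (\ref{eq:run}) then becomes a D-term $d^*$. Its number of distinct subterms is
\[
O\bigl(\log(t+2)+\log(N+2)+\sqrt{|w|+2}+|w|/h\bigr)=O(\cost(w,t)).
\]
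When the combinators just introduced are read as $\lambda$-terms, $d^*$ is linear and reduces to $d$. Lemma \ref{lem:exp} gives it a labeling with root $A$, whose labels are built by $\to$ from those of $d$. Each occurrence of a combinator receives an instance of the corresponding formula, so this is also a labeling of the D-term $d^*$. Now apply Lemma \ref{lem:share}(i).
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\cB$, $\cC$, and $\cI$ are theorems of $\sys$. There is a constant $c$ such that every theorem $A$ of $\sys$ satisfies
\[
\kappa(A)/c\;\le\;\ell(A)+1\;\le\;c\,\kappa(A).
\]
\end{theorem}

\begin{proof}
For the upper bound, add $\cB$, $\cC$, and $\cI$ as axioms and apply Theorem \ref{thm:compress} to $U$. Additive constants are absorbed because $\kappa(A)\ge1$.

For the lower bound, code a proof of length $m$ by listing the premisses of each step, or by naming the axiom if $m=0$. This takes $O((m+1)\log(m+2))$ bits. From the code, a fixed machine prints the unfolded D-term in time $2^{O(m+1)}$. The corresponding run of $U$ has cost $O(m+1)$.
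\end{proof}

\noindent{\em Remark}. Some condition on the axioms is needed. With only $\neg(x\to x)$ and $\neg x\to\neg\neg x$ as axioms, the theorem $\neg^k(x\to x)$ has $\ell=k-1$ and $\kappa=O(\log k)$.

\begin{corollary}\label{cor:transfer}
Let $f$ be a polynomial-time map from D-terms of $\sys$ to D-terms of a system $\sys'$ whose axioms include $\cB$, $\cC$, and $\cI$. Suppose a proof of length $m$ in $\sys$ unfolds to $d$, and $f(d)$ has a labeling with root $A'$. Then $A'$ has a proof of length $O(m+1)$ in $\sys'$, each step of which has an instance built by $\to$ from those labels.
\end{corollary}

\begin{proof}
From the code of the proof, a fixed machine prints $f(d)$ in time $2^{O(m+1)}$. Apply Theorem \ref{thm:compress}.
\end{proof}

\begin{corollary}\label{cor:search}
Suppose that $\cB$, $\cC$, and $\cI$ are theorems of $\sys$.

(i) If a D-term proving any given theorem with $n$ symbols can be found in time $2^{O(n)}$, then $\ell(A)=O(|A|)$ for all theorems $A$.

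(ii) The function $\ell$ is polynomially bounded on theorems if and only if such a D-term can be found in time $2^{n^{O(1)}}$.
\end{corollary}

\begin{proof}
The upper bounds on $\ell$ follow from Theorem \ref{thm:compress}, with the code of $A$ as input. Conversely, one can enumerate the codes of all proofs of length at most $m$, unfold each, and test by unification whether it proves $A$. This takes time $2^{O(m\log(m+2))}|A|^{O(1)}$.
\end{proof}

\section{The Cost of Double-Negation Elimination}

In this section the connectives are $\to$ and $\neg$. A formula is {\em double-negation free} if it has no subformula $\neg\neg X$. A proof is double-negation free if all its deduced steps are. A formula that has a double-negation-free instance is itself double-negation free.

Write $\widehat X$ for $(X\to X)\to X$. Define a translation by $x^*=x$ for variables, $(X\to Y)^*=X^*\to Y^*$, and
\[
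(\neg X)^*=\begin{cases}\neg\widehat{X^*}&\text{if $X$ is a negation,}\\ \neg X^*&\text{otherwise.}\end{cases}
\]
The formula $X^*$ is double-negation free, and it is a negation exactly when $X$ is. If $X$ is double-negation free, then $X^*=X$.

For an axiom $\alpha$ and a set $V$ of its variables, let $\alpha_V$ be the result of substituting $\neg x$ for each $x\in V$. Let $\sys^*$ consist of $\cB$, $\cC$, $\cI$, and all the formulas $(\alpha_V)^*$. This finite system is modeled on the system L* of \cite{bvw}. The difference is that we separate adjacent negation signs where that paper cancels them. Separation is sound in intuitionistic logic as well.

\begin{theorem}\label{thm:dn}
(i) Suppose each member of $\sys^*$ has a double-negation-free proof in $\sys$. Then every double-negation-free theorem $A$ of $\sys$ has a double-negation-free proof of length $O(\ell(A)+1)$.

(ii) Suppose $\sys$ proves $\cB$, $\cC$, $\cI$, and $(x\to y)\to\neg y\to\neg x$. Then the hypothesis of (i) holds if and only if every double-negation-free theorem of $\sys$ has a double-negation-free proof.
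\end{theorem}

\begin{proof}
Consider an instance $\alpha\sigma$ of an axiom. Let $V$ be the set of variables $x$ of $\alpha$ for which $x\sigma$ is a negation. Define $\tau$ by $x\tau=(x\sigma)^*$ for $x\notin V$, and by $\neg(x\tau)=(x\sigma)^*$ for $x\in V$. For every subformula $\beta$ of $\alpha$, the formula $\beta\sigma$ is a negation exactly when $\beta_V$ is. Induction on $\beta$ therefore gives $(\beta\sigma)^*=(\beta_V)^*\tau$. In particular, $(\alpha\sigma)^*$ is an instance of $(\alpha_V)^*$.

Unfold a shortest proof of $A$ to a D-term $d$, and compute its most general labeling. The root label $A_0$ has $A$ as an instance, so $A_0^*=A_0$. At each leaf, read off $V$ and replace the constant by the one naming $(\alpha_V)^*$. This defines a polynomial-time map $f$. Since the translation commutes with $\to$, translating all labels gives a labeling of $f(d)$ with root $A_0$, in which every label is double-negation free.

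Formulas built by $\to$ from these labels are also double-negation free. So Corollary \ref{cor:transfer} gives a double-negation-free proof of $A_0$, and hence of $A$, of length $O(\ell(A)+1)$ in $\sys^*$. Place the assumed proofs of the members of $\sys^*$ in front of it. The later steps can only become more general, so they remain double-negation free. This proves (i) and one direction of (ii).

For the other direction, it suffices to show that each $(\alpha_V)^*$ is a theorem. The terms $\cC\cI$ and $\cC\cI\cI$ prove $X\to\widehat X$ and $\widehat X\to X$. The formulas assumed in (ii) allow provably equivalent formulas to replace one another under $\to$ and $\neg$. Thus $(\alpha_V)^*$ is provably equivalent to the theorem $\alpha_V$.
\end{proof}

Beeson, Veroff, and Wos \cite{bvw} proved that in each of L, $\Linf$, and H, every double-negation-free theorem has a double-negation-free proof. Theorem \ref{thm:dn} therefore answers our first question.

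\begin{corollary}\label{cor:dn}
In each of {\rm L}, $\Linf$, and {\rm H}, a double-negation-free formula with a proof of length $m$ has a double-negation-free proof of length $O(m+1)$.
\end{corollary}

\section{Intuitionistic Logic}

\begin{theorem}\label{thm:H}
Every theorem $A$ of {\rm H} has a proof of length $O(|A|)$.
\end{theorem}

\begin{proof}
Let $n=|A|$. Consider the sequents $\Gamma\Rightarrow Z$ in which $\Gamma$ is a set of subformulas of $A$ and $Z$ is a subformula of $A$. There are at most $n2^n$ of them. Take as initial those with $Z\in\Gamma$, and use the rules
\[
\frac{\Gamma,X\Rightarrow Y}{\Gamma\Rightarrow X\to Y}
\qquad
\frac{\Gamma\Rightarrow X\qquad\Gamma,Y\Rightarrow Z}{\Gamma\Rightarrow Z}\ (X\to Y\in\Gamma)
\]
\[
\frac{\Gamma,X\Rightarrow\neg X}{\Gamma\Rightarrow\neg X}
\qquad
\frac{\Gamma\Rightarrow X}{\Gamma\Rightarrow Z}\ (\neg X\in\Gamma).
\]
By Gentzen's theorem, $\Rightarrow A$ has a cut-free intuitionistic proof, which contains only subformulas of $A$. It follows by induction on that proof that our rules derive $\Rightarrow A$. In the induction, a sequent with empty succedent stands for all the sequents $\Gamma\Rightarrow Z$ with its antecedent. By closing the initial sequents under the rules, we find in time $2^{O(n)}$ a derivation of $\Rightarrow A$ that lists each sequent at most once.

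Represent $X_1,\dots,X_k\Rightarrow Z$ by the formula $X_1\to\dots\to X_k\to Z$, with the antecedent in a fixed order. Give the $j$th sequent of the derivation a term variable $y_j$, labeled by its formula. That formula is proved by a term $M_j$ of size $O(n)$ in the variables of its premisses. The term abstracts the hypotheses and passes them to the premisses. For the two negation rules it also applies the third or fourth axiom of H. If the derivation has $s$ sequents, the closed term
\[
(\lambda y_1.(\lambda y_2.\cdots((\lambda y_s.y_s)M_s)\cdots)M_2)M_1
\]
proves $A$ and has size $2^{O(n)}$. Lemma \ref{lem:abs} converts it to a D-term in time $2^{O(n)}$. All five combinators are theorems of H and can be replaced by fixed D-terms. Corollary \ref{cor:search}(i) now applies.
\end{proof}

Section 9 needs the corresponding bound for L, which follows at once. By Glivenko's theorem, $A$ is a tautology if and only if $\neg\neg A$ is a theorem of H. The axioms of H and the formula $\neg\neg x\to x$ are theorems of L. Hence every tautology $A$ satisfies
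\begin{equation}\label{eq:L}
\ell_{\mathrm L}(A)\le\ell_{\mathrm H}(\neg\neg A)+O(1)=O(|A|).
\end{equation}

\section{Infinite-Valued Logic}

In this logic, formulas take values in $[0,1]$. The value of $\neg x$ is $1-x$, and the value of $x\to y$ is $\min(1,1-x+y)$. We use the abbreviations
\[
x\oplus y=\neg x\to y,\qquad x\odot y=\neg(x\to\neg y),\qquad x\vee y=(x\to y)\to y.
\]
Their values are $\min(1,x+y)$, $\max(0,x+y-1)$, and $\max(x,y)$. Let $\top$ be $p\to p$ for a fixed variable $p$, and let $\bot$ be $\neg\top$.

Call a rule with finitely many premisses {\em valid} if its conclusion has value 1 whenever all its premisses do. We use the finite strong completeness theorem \cite{hay,hajek}: the conclusion of a valid rule is derivable by modus ponens from its premisses and instances of the axioms of $\Linf$. One fixed tree thus serves for all instances of the rule. Consequently, a derivation of height $h$ from a fixed finite set of valid rules expands to a D-term of size $2^{O(h+1)}$.

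The difficulty is to carry out linear arithmetic in tree form within the bound $2^{O(n)}$. For real $\rho$, put $\rho^\#=\min(1,\max(0,\rho))$. For $x\in[0,1]$ we have
\begin{equation}\label{eq:rr}
(\rho+x)^\#=(\rho^\#\oplus x)\odot(\rho+1)^\#,
\end{equation}
as one checks in the cases $\rho\ge0$, $-1\le\rho<0$, and $\rho<-1$. Following Rose and Rosser \cite{rr}, define a formula $T_m(\Gamma)$ for each integer $m$ and each list $\Gamma$ of formulas. For the empty list it is $\top$ if $m\ge1$ and $\bot$ otherwise. For longer lists,
\[
T_m(\Gamma X)=(T_m(\Gamma)\oplus X)\odot T_{m+1}(\Gamma).
\]
By (\ref{eq:rr}), the value of $T_m(\Gamma)$ is $(m+\sum\Gamma)^\#$.

\begin{lemma}\label{lem:sums}
There is a finite set of valid rules from which the following formulas have derivations of height $O(q+1)$, where $q$ is the total length of the lists $\Gamma$ and $\Delta$.
\begin{enumerate}
\item[(a)] $\neg T_m(\Gamma)\vee T_{m+1}(\Gamma)$.
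\item[(b)] $T_m(\Gamma XY\Delta)\to T_m(\Gamma YX\Delta)$.
\item[(c)] $T_m(\Gamma\,X\,\neg X)\to T_{m+1}(\Gamma)$.
\item[(d)] $T_m(\Gamma)\to T_j(\Theta)\to T_{m+j-1}(\Gamma\Theta)$, where the list $\Theta$ has at most three entries and $|j|\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $t_0,\dots,t_k\in[0,1]$ and that, for each $j<k$, either $t_j=0$ or $t_{j+1}=1$. Then there is a real $\rho$ with $t_j=(\rho+j)^\#$ for all $j$. Namely, take $\rho=t_j-j$ for the first nonzero $t_j$, or $\rho=-k$ if there is none.

Consider (a) for the list $\Gamma X$, (b) with $\Delta$ empty, (c), and (d). Each is built in one of finitely many ways from the added entries and the formulas $T_{m-4}(\Gamma),\dots,T_{m+5}(\Gamma)$. Replace those ten formulas and the added entries by variables. Take as premisses the nine corresponding instances of (a) for $\Gamma$. By the preceding paragraph and (\ref{eq:rr}), the resulting rule is valid. For (d) we also use the inequality
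\[
\rho^\#+\theta^\#-1\le(\rho+\theta-1)^\#.
\]
It is clear if $\rho^\#$ or $\theta^\#$ is 0, and otherwise it follows from $\rho^\#\le\rho$ and $\theta^\#\le\theta$.

For the empty list, (a) is one of three fixed theorems. Induction on $\Gamma$ now gives (a), and one more rule gives (c), (d), and (b) with $\Delta$ empty. To lengthen $\Delta$, use the valid rule that infers $(s\oplus x)\odot t\to(s'\oplus x)\odot t'$ from $s\to s'$ and $t\to t'$.
\end{proof}

\begin{theorem}\label{thm:Linf}
Every theorem $A$ of $\Linf$ has a proof of length $O(|A|)$.
\end{theorem}

\begin{proof}
Let $n=|A|$. By Corollary \ref{cor:search}(i), it suffices to construct a D-term proving $A$ in time $2^{O(n)}$.

{\em Cases and linear forms.} A {\em case} chooses, for each subformula $X\to Y$ of $A$, one of the two hypotheses $X\to Y$ and $Y\to X$. Fix a case, and take a real variable $z_X$ for each subformula $X$ of $A$. The {\em basic forms} are the following $O(n)$ affine functions:
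\begin{itemize}
\item the constant 1, and $z_X$ and $1-z_X$ for each $X$;
\item $\pm(z_{\neg X}+z_X-1)$ for each subformula $\neg X$;
\item $z_Y-z_X$ and $z_{X\to Y}-1$, if the hypothesis chosen for $X\to Y$ is $X\to Y$;
\item $z_X-z_Y$ and $\pm(z_{X\to Y}+z_X-z_Y-1)$, if it is $Y\to X$.
\end{itemize}
At any point where all basic forms are nonnegative, the $z_X$ are the values of the subformulas under a valuation. So the basic form $\delta=1-z_A$ vanishes at every such point.

By Farkas's lemma there are coefficients $\lambda_e\ge0$, one for each basic form $e$, with
\begin{equation}\label{eq:farkas}
\sum_e\lambda_e\,e=0\ \text{identically},\qquad\lambda_\delta>0.
\end{equation}
Indeed, if there is such a point, then $-\delta$ is a nonnegative combination of basic forms. If there is none, then $-1$ is such a combination, and we add $z_A+\delta=1$.

Choose the coefficients on an extreme ray of the cone of nonnegative relations. By Cramer's rule, the nonzero $\lambda_e$ can then be taken to be absolute values of minors of the coefficient matrix. That matrix has $O(n)$ columns, each of $\ell_1$-norm at most 4. Hence the $\lambda_e$ are integers of size $2^{O(n)}$. They can be found in time $2^{O(n)}$ by trying all supports.

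{\em Deriving $A$ in one case.} The {\em weight} of an affine form with integer coefficients is the sum of the absolute values of the coefficients of its variables. To such a form $v$ we assign the formula $[v]=T_m(\Gamma)$. The list $\Gamma$ contains $c$ copies of $X$ if $z_X$ has coefficient $c>0$, and $c$ copies of $\neg X$ if it has coefficient $-c<0$, in a fixed order. The integer $m$ is determined by $m+\sum\Gamma=1+v$, where these entries are read as $z_X$ and $1-z_X$.

For each basic form $e$, the formula $[e]$ follows from at most one hypothesis of the case by one of finitely many valid rules.

Suppose we have a tree deriving $[v]$, where $v$ has weight $O(n)$, and let $e$ be basic. We derive $[v+e]$ as follows. First concatenate the lists of $[v]$ and $[e]$ by Lemma \ref{lem:sums}(d). Then cancel opposite entries and sort the list by $O(n^2)$ uses of (b) and (c). Each of these uses is a modus ponens in which the tree built so far occurs once. The size of the tree therefore grows by an additive term $2^{O(n)}$.

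It remains to order the summands of (\ref{eq:farkas}) so that all partial sums have weight $O(n)$. Let $N=\max\lambda_e$. In round $j=1,\dots,N$, add one copy of each $e$ for which $\lfloor j\lambda_e/N\rfloor>\lfloor(j-1)\lambda_e/N\rfloor$. By (\ref{eq:farkas}), the sum after round $j$ is
\[
\sum_e\lfloor j\lambda_e/N\rfloor\,e=-\sum_e\bigl(j\lambda_e/N-\lfloor j\lambda_e/N\rfloor\bigr)\,e,
\]
which has weight $O(n)$. Within a round the weight changes by $O(n)$.

Omit one copy of $\delta$ from this sequence. Starting from $[0]=\top$, we then reach $[-\delta]=(\bot\oplus A)\odot\top$, from which $A$ follows by modus ponens with a fixed theorem. We have derived $A$ from the hypotheses of the case by a tree of size $2^{O(n)}$.

{\em Combining the cases.} Choose $k=O(n)$ so that each of these trees has at most $2^k$ leaves. Write $h\to_jZ$ for $h\to\dots\to h\to Z$ with $2^j$ copies of $h$. In the tree for a case with hypotheses $h_1,\dots,h_s$, give each use of a hypothesis its own term variable. Abstract these variables, adding vacuous abstractions as needed. Lemma \ref{lem:abs} yields a D-term of size $2^{O(n)}$ proving
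\[
h_s\to_k(\cdots(h_1\to_kA)).
\]
It uses $\cB$, $\cC$, $\cI$, and $\cK$, but not $\cS$, so it expands to a D-term of $\Linf$.

For $h=X\to Y$, $h'=Y\to X$, and any $Z$, we claim that
\begin{equation}\label{eq:pl}
(h\to_kZ)\to(h'\to_kZ)\to Z
\end{equation}
has a derivation of height $O(k+1)$. Put $p_0=h$ and $p_{j+1}=p_j\odot p_j$, and define $p'_j$ likewise from $h'$. The formula $p_0\vee p'_0$ is an instance of a fixed theorem, and the rule from $x\vee y$ to $(x\odot x)\vee(y\odot y)$ is valid. This gives $p_k\vee p'_k$.

Next we derive $(h\to_jZ)\to p_j\to Z$ for all $Z$, by induction on $j$. The induction step uses two instances of the previous formula and the valid rule
\[
\text{from } u\to x\to w \text{ and } w\to x\to z \text{ infer } u\to(x\odot x)\to z.
\]
The same holds for $h'$. Finally, the rule that infers $u\to u'\to z$ from $x\vee x'$, $u\to x\to z$, and $u'\to x'\to z$ is valid. This proves the claim.

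Using (\ref{eq:pl}) and two applications of modus ponens, merge each pair of cases that differ only in $h_s$. Then do the same for $h_{s-1}$, and so on. There are fewer than $2^n$ merges, and each uses its two subtrees once. The final D-term proves $A$ and has size $2^{O(n)}$. Every part of the construction takes time $2^{O(n)}$.
\end{proof}

By Corollary \ref{cor:dn}, the proofs in Theorems \ref{thm:H} and \ref{thm:Linf} can be taken double-negation free whenever $A$ is.

\section{Hilbert's Twenty-Fourth Problem}

We turn to the computation of shortest proofs. For a permutation $\pi$ of $\{1,\dots,h\}$ with $\pi(h)\ne h$, let
\[
A_\pi=(x_1\to\dots\to x_h\to y)\to x_{\pi(1)}\to\dots\to x_{\pi(h)}\to y.
\]
This formula has $4h+3$ symbols. It is proved by the linear term
\[
\lambda f\,u_{\pi(1)}\dots u_{\pi(h)}.\,fu_1\cdots u_h.
\]
By Lemma \ref{lem:abs}, a D-term proving it can be constructed in polynomial time in each of our three systems. The next lemma is a counting argument of the kind used by Urquhart \cite{urquhart}. It also shows that Theorems \ref{thm:H} and \ref{thm:Linf} are optimal.

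\begin{lemma}\label{lem:count}
In each of {\rm L}, $\Linf$, and {\rm H}, for all large $h$, some $\pi$ has $\ell(A_\pi)>h/3$.
\end{lemma}

\begin{proof}
If any one variable occurrence in $A_\pi$ is replaced by a new variable, the result is not a tautology. To falsify it, make the variables outside the first antecedent true, except the last, which is made false. The first antecedent can then be made true at the position whose pair was separated.

Let $G$ be a tautology with $A_\pi$ as an instance. If a variable occurred only once in $G$, one of the formulas just described would also be an instance of $G$. So every variable of $G$ occurs at least twice. Since $\pi(h)\ne h$, the only repeated subformulas of $A_\pi$ are its variables, and each occurs exactly twice. Hence $G$ is an alphabetic variant of $A_\pi$.

All theorems of the three systems are tautologies, so a single proof proves at most one $A_\pi$. There are at least $(h-1)!$ permutations under consideration and at most $(m+r)^{2m+1}$ proofs of length at most $m$. For $m=\lfloor h/3\rfloor$ and large $h$, the second number is the smaller.
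\end{proof}

A function is {\em quasipolynomial} if it is bounded by $2^{(\log x)^{O(1)}}$. Such bounds are closed under composition. Whether $\ell(A)\le k$ can be decided in time $2^{O(k\log(k+2))}|A|^{O(1)}$, by the enumeration used in Corollary \ref{cor:search}.

\begin{theorem}\label{thm:hard}
Fix one of {\rm L}, $\Linf$, and {\rm H}, and let $0<\varepsilon<1$. There is no algorithm, running in time quasipolynomial in $|A|+k$, that accepts every pair $(A,k)$ with $\ell(A)\le k$ and rejects every pair with $\ell(A)>k|A|^{1-\varepsilon}$. In particular, the question whether $A$ has a proof of at most $k$ steps is not in\/ {\rm P}, even with $k$ written in unary.
\end{theorem}

\noindent{\em Remark}. The proof is a time-bounded form of Berry's paradox, in the manner of Chaitin \cite{chaitin}. The analogous lower bound for Levin's measure on strings was left open in \cite{abkmr}. Here the supposed algorithm also decides provability, and that makes the required search fast enough.

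\begin{proof}
Suppose $M$ is such an algorithm. By Theorem \ref{thm:H}, Theorem \ref{thm:Linf}, or (\ref{eq:L}), there is an integer $c$ such that $M$ accepts $(A,c|A|)$ exactly when $A$ is a theorem. The set of theorems is coNP-hard. This is Cook's theorem for L, it follows by Glivenko's theorem for H, and it is due to Mundici \cite{mundici} for $\Linf$. Hence satisfiability is decidable in quasipolynomial time.

Put $k_h=\lceil h^{\varepsilon/2}\rceil$. Call a permutation $\pi$ of $\{1,\dots,h\}$ with $\pi(h)\ne h$ {\em rejected} if $M$ rejects $(A_\pi,k_h)$. Since $k_h(4h+3)^{1-\varepsilon}=o(h)$, Lemma \ref{lem:count} shows that a rejected permutation exists for every large $h$.

Whether a given string can be extended to the code of a rejected permutation is decidable nondeterministically in time quasipolynomial in $h$. By Cook's reduction, this question is a satisfiability problem of quasipolynomial size. It is therefore decidable deterministically in quasipolynomial time. By fixing one bit at a time, we can find the first rejected permutation $\pi$.

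So there is a machine that, given $h$ in binary, finds this $\pi$ and prints a D-term proving $A_\pi$, in time $2^{(\log h)^{O(1)}}$. Theorem \ref{thm:compress} gives $\ell(A_\pi)\le(\log h)^{O(1)}$, which is at most $k_h$ for large $h$. Then $M$ accepts $(A_\pi,k_h)$, a contradiction.
\end{proof}

The algorithm in Theorem \ref{thm:hard} must handle nontheorems as well as theorems. In a search for shorter proofs, one usually knows in advance that the formula is a theorem. For intuitionistic logic we can treat that problem too.

We use the following result of Je\v{r}\'abek \cite{jerabek17}, which builds on Hrube\v{s} \cite{hrubes}. There are $\eta>0$ and implicational intuitionistic theorems $E_N$, computable in time polynomial in $N$, with this property: for large $N$, every modus ponens proof of $E_N$ from instances of the intuitionistic axioms has at least $2^{N^\eta}$ lines. By Lemma \ref{lem:share}(ii), it follows that $\ell_{\mathrm H}(E_N)\ge N^\eta-O(1)$.

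\begin{theorem}\label{thm:find}
There is $\delta>0$ for which no quasipolynomial-time algorithm, given a theorem $F$ of {\rm H}, always outputs the code of a proof of $F$ of length at most $|F|^\delta(\ell(F)+1)$.
\end{theorem}

\begin{proof}
Given any formula $A$ with $s$ symbols, put $N=\lceil s^{3/\eta}\rceil$ and
\[
F=(\neg\neg A\to u)\to(E_N\to u)\to u.
\]
Here the variables of $A$, the variables of $E_N$, and $u$ are kept distinct. The formula $F$ is a theorem of H because $E_N$ is. For some constant $b\ge2$ we have $|F|\le s^b$ for all large $s$. Let $\delta=1/b$, and suppose the algorithm exists.

If $A$ is a tautology, then $\ell(F)\le\ell(\neg\neg A)+O(1)=O(s)$ by Theorem \ref{thm:H}. The algorithm then outputs a proof of length $O(s^2)$.

If $A$ is not a tautology, substitute $\top$ and $\bot$ for its variables according to a falsifying assignment, obtaining $A'$. By Glivenko's theorem, $\neg\neg A'\to u$ is a theorem of H, and so it has a proof of length $O(s)$. The formula
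\[
(\neg\neg A'\to E_N)\to(E_N\to E_N)\to E_N
\]
is an instance of $F$. Therefore $\ell(E_N)\le\ell(F)+O(s)$, and every proof of $F$ has length at least $s^3-O(s)$.

The length of the output thus decides, for large $s$, whether $A$ is a tautology. So satisfiability is decidable in quasipolynomial time.

Now call $\pi$ rejected if the output on $A_\pi$ has more than $h^{3/4}$ steps. By Lemma \ref{lem:count}, a rejected permutation exists for every large $h$. Exactly as in the preceding proof, the first one satisfies $\ell(A_\pi)\le(\log h)^{O(1)}$. Since $\delta\le1/2$, the output on this $A_\pi$ has at most $(4h+3)^{1/2}(\log h)^{O(1)}$ steps. For large $h$ this is a contradiction.
\end{proof}

We do not know whether Theorem \ref{thm:find} holds for L. The same proof would work given an explicit family of tautologies that require exponentially long classical modus ponens proofs.

\end{document}
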